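# Volume growth of horospheres in homogeneous and cocompact negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to multiplicative constants, the volume growth of every horosphere in every negatively curved homogeneous manifold. For Heintze groups with real spectrum, we show that there are exactly two isometry classes of horospheres unless the metric is symmetric. These results extend a theorem of Courtois, Lessa and Sequeira on diagonal Heintze groups with abelian nilradical. We also answer their motivating question negatively: in every dimension at least 3 there are closed manifolds, with curvature arbitrarily close to −1, whose horospheres grow at different polynomial rates and whose Baire-generic horosphere has no growth exponent.

## 1. Introduction

Horospheres carry their induced Riemannian metric. We write $V_H(r)$ for the volume of the intrinsic ball of radius $r$ about a base point of a horosphere $H$. The notation $f\asymp g$ means that $f/g$ is bounded between positive constants (for large $r$, in the case of growth functions).

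By Heintze [H], every connected homogeneous manifold $M$ of negative curvature is isometric to a group $N\rtimes_A\mathbb R$ with a left-invariant metric of the following form. The group $N$ is simply connected and nilpotent, and $A$ is a derivation of its Lie algebra $\mathfrak n$ whose eigenvalues have positive real part. There is a Euclidean norm on $\mathfrak n$ such that, at $(x,y)\in N\times\mathbb R$,
$$|(x\xi,\dot y)|^2=|e^{-yA}\xi|^2+\dot y^2. \tag{1}$$
Here $x\xi$ is the left translate of $\xi\in\mathfrak n$. The ideal boundary is $N\cup\{\infty\}$. The horospheres centered at $\infty$ are the sets $N\times\{y\}$. By Guivarc'h [Gu], their growth is $\asymp r^{k_N}$, where $k_N=\sum_j j\dim(\mathfrak n^j/\mathfrak n^{j+1})$ and $(\mathfrak n^j)$ is the lower central series.

### Previous results

The best result I know of for the other horospheres is due to Courtois, Lessa and Sequeira [CLS]. Let $N=\mathbb R^d$ with the standard norm, and let $A=\operatorname{diag}(\lambda_1\le\dots\le\lambda_d)$ with $\lambda_1<\lambda_d$. They prove that the other horospheres have growth $\asymp r^{\operatorname{tr}A/\lambda_1}$. Hence there are exactly two isometry classes and two quasi-isometry classes of horospheres.

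For universal covers of closed manifolds of dimension $d+1$ with curvature in $[-\kappa^2,-a^2]$, comparison geometry places the growth between $r^{da/\kappa}$ and $r^{d\kappa/a}$. Question 1 of [CLS] asks whether there is always one $k$ such that every horosphere has growth $\asymp r^k$. They note that it is not even known whether each horosphere has an exponent of its own.

### New results

Let $\lambda$ be the least real part of an eigenvalue of $A$. Let $m$ be the largest size of a complex Jordan block of $A$ whose eigenvalue has real part $\lambda$. We say that $M$ has *Carnot type* if the map induced by $A$ on $\mathfrak n/[\mathfrak n,\mathfrak n]$ is diagonalizable over $\mathbb C$ and all its eigenvalues have the same real part.

**Theorem A.** *Let $M=N\rtimes_A\mathbb R$ be any negatively curved homogeneous manifold. Every horosphere $H$ not centered at $\infty$ satisfies*
$$V_H(r)\asymp\big(r(\log r)^{m-1}\big)^{\operatorname{tr}A/\lambda}.$$
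*This is comparable to $r^{k_N}$ if and only if $M$ has Carnot type. If $M$ does not have Carnot type, its horospheres form exactly two isometry classes and exactly two quasi-isometry classes.*

For example, $N=\mathbb R^2$ with a single Jordan block gives $r^2\log^2r$, so the growth need not be a power of $r$. In Carnot type, growth does not distinguish the two families, but a finer argument gives the following.

**Theorem B.** *Suppose the eigenvalues of $A$ are real. Then all horospheres of $M$ are isometric if and only if $M$ is a symmetric space. Otherwise there are exactly two isometry classes.*

Now let $X$ be the universal cover of a closed negatively curved manifold. For $v\in T^1X$, let $H(v)$ be the horosphere through the foot point of $v$ centered at its forward endpoint. Let $V_v(r)$ be the volume of its $r$-ball about that foot point. Let $\underline k(v)$ and $\overline k(v)$ be the lower and upper limits of $\log V_v(r)/\log r$ as $r\to\infty$.

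**Theorem C.** *Let $d\ge2$ and $0<a<1$. Put $k_1=d+(d-1)(1-a)$ and let $0<\varepsilon<(k_1-d)/2$. There is a closed $(d+1)$-manifold $X/\Gamma$, with sectional curvature in $[-(1+\varepsilon)^2,-a^2]$, with the following properties.*

1. *For every ergodic invariant probability measure of full support for the geodesic flow, almost every $v$ satisfies $d-\varepsilon\le\underline k(v)\le\overline k(v)\le d+\varepsilon$. This applies in particular to the Liouville measure.*
2. *For a dense set of $v$, we have $\underline k(v)\ge k_1-\varepsilon$.*
3. *For a dense $G_\delta$ set of $v$, we have $\underline k(v)\le d+\varepsilon<k_1-\varepsilon\le\overline k(v)$.*
4. *$X$ has continuum many pairwise non-quasi-isometric horospheres.*

Both questions of [CLS] therefore have negative answers in every dimension at least 3. In dimension 2, horospheres are lines.

I do not decide the number of quasi-isometry classes in Carnot type, or the number of isometry classes in Carnot type when $A$ has non-real eigenvalues.

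## 2. Preliminaries

Let $X$ be a Hadamard manifold of dimension $d+1$ with curvature in $[-\kappa^2,-a^2]$, where $a>0$. Let $b$ be a Busemann function centered at $\zeta\in\partial X$, decreasing towards $\zeta$, and let $\Phi_t$ be the flow of $\nabla b$.

For $\eta\in\partial X\setminus\{\zeta\}$, let $P_t(\eta)$ be the point of the geodesic from $\zeta$ to $\eta$ at which $b=t$. Then $P_t$ is a homeomorphism onto $\{b=t\}$, and $\Phi_sP_t=P_{s+t}$.

By [HI], $b$ is $C^2$ and its Hessian on $(\nabla b)^\perp$ has eigenvalues in $[a,\kappa]$. So for $u$ tangent to a level set of $b$,
$$e^{at}|u|\le|d\Phi_t(u)|\le e^{\kappa t}|u|\qquad(t\ge0). \tag{2}$$
We will also use that the distance between two unit speed geodesics with the same forward endpoint is nonincreasing.

**Lemma 1.** *For $p,q$ in a horosphere $H$,*
$$\operatorname{dist}_H(p,q)\le\operatorname{dist}(p,q)\,e^{\kappa\operatorname{dist}(p,q)}.$$
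*The volume of $B_H(p,r)$ lies between positive constants depending only on $r,d,\kappa$.*

*Proof.* For the first assertion, project the segment $[p,q]$ to $H$ along the flow and use (2).

For the second, let $T=\bigcup_{|t|\le r}\Phi_tB_H(p,r)$. The same projection shows that $T\supset B_X(p,re^{-\kappa r})$, and clearly $T\subset B_X(p,2r)$. By (2), $\operatorname{vol}T$ is within a factor $e^{d\kappa r}$ of $2r\operatorname{vol}B_H(p,r)$. Now apply volume comparison in $X$. ∎

By Lemma 1 and [CS, Proposition 2.2], if two horospheres $H,H'$ are quasi-isometric, then there is $C$ with
$$V_{H'}(r)\le C\,V_H(Cr)\qquad(r\ge1). \tag{3}$$

## 3. Proof of Theorem A

Let $\mathbf 1$ be the identity of $N$, and let $\delta_t$ be the automorphism of $N$ with differential $e^{tA}$. The group law of $M$ is $(x,y)(x',y')=(x\,\delta_yx',y+y')$. Thus $N$ and the maps $\tau_t(x,y)=(\delta_tx,y+t)$ act by isometries. A point $x\in N\subset\partial M$ is the lower endpoint of the vertical geodesic $y\mapsto(x,y)$.

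These isometries act transitively on the horospheres centered at $\infty$, and also on the remaining horospheres. It therefore suffices to study $H=\{b=0\}$, where $b$ is centered at $\mathbf 1$ and $b(\mathbf 1,y)=y$. The base point is $o=(\mathbf 1,0)=P_0(\infty)$. Since $b\circ\tau_t=b+t$, we have
$$P_0\circ\delta_{-t}=\tau_{-t}\circ P_t. \tag{4}$$

For $x\in N\setminus\{\mathbf 1\}$, the function $b_x(p)=b(x^{-1}p)$ is a Busemann function centered at $x$. Put $\psi(x)=b_x(P_0(x))$. The geodesics $P_t(x)$ and $(x,\psi(x)-t)$ both end at $x$, and $b_x$ takes the same value on them. By (2), applied to $b_x$,
$$\operatorname{dist}\big(P_t(x),(x,\psi(x)-t)\big)\to0\qquad(t\to\infty), \tag{5}$$
locally uniformly in $x$.

### 3.1. The metric on a horosphere

**Lemma 2.** *The maps $P_t$ are $C^1$ on $N\setminus\{\mathbf 1\}$. As $t\to\infty$,*
$$|dP_t(x\xi)|=(1+o(1))\,|e^{(t-\psi(x))A}\xi|,$$
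*uniformly for $\xi\in\mathfrak n$ and for $x$ in compact subsets of $N\setminus\{\mathbf 1\}$.*

*Proof.* At $P_0(x)$, the function $b+b_x$ has zero differential, and its Hessian is positive definite on $TH$. So $P_0(x)$ is a nondegenerate critical point of $b_x|_H$. Since $b_x(p)$ is $C^2$ in $(x,p)$ and $P_0$ is continuous, the implicit function theorem shows that $P_0$ is $C^1$. Hence so is $P_t=\Phi_tP_0$.

Put $x_\theta=x\exp(\theta\xi)$ and $n_\theta=x_\theta x^{-1}$. The unit speed geodesics $t\mapsto P_t(x_\theta)$ and $t\mapsto n_\theta P_t(x)$ both end at $x_\theta$. For small $\theta$, their distance is at most $C|\theta||\xi|$ at $t=0$, and hence at all $t\ge0$. The constant is locally uniform in $x$. Dividing by $|\theta|$ and letting $\theta\to0$ gives
$$|dP_t(x\xi)-J(t)|\le C|\xi|,\qquad J(t)=\frac{d}{d\theta}\Big|_{\theta=0}n_\theta P_t(x).$$

In the group $M$, write $P_t(x)=z_tw_t$ with $z_t=(x,\psi(x)-t)$. By (5), $w_t$ tends to the identity, locally uniformly in $x$. Since $n_\theta z_t=z_t\exp(\theta e^{(t-\psi(x))A}\xi)$, we get
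$$|J(t)|=|\operatorname{Ad}(w_t^{-1})e^{(t-\psi(x))A}\xi|=(1+o(1))|e^{(t-\psi(x))A}\xi|.$$
The error $C|\xi|$ is negligible because $\|e^{-tA}\|\to0$. ∎

Define $s:N\setminus\{\mathbf 1\}\to\mathbb R$ by
$$\int_{-\infty}^{s(\exp\xi)}|e^{tA}\xi|^2\,dt=1.$$
This function is smooth and proper, and $s(\delta_{-t}x)=s(x)+t$. It tends to $+\infty$ at $\mathbf 1$ and to $-\infty$ at $\infty$.

Write $x=\delta_{-t}u$, where $t=s(x)$ and $u$ lies in the compact set $S=\{s=0\}$. By (4), $|dP_0(x\xi)|=|dP_t(u\,e^{tA}\xi)|$. So Lemma 2 gives $s_0\ge1$ such that
$$|dP_0(x\xi)|\asymp|e^{2s(x)A}\xi|\qquad\text{whenever }s(x)\ge s_0. \tag{6}$$
In particular, $P_0$ is a $C^1$ chart of $H$ on $\{s>s_0\}$.

### 3.2. Volumes and distances

The sets $\Omega_t=H\setminus P_0(\{s>t\})$ are compact and exhaust $H$. The shell $\{t\le s\le t+1\}$ has Haar measure proportional to $e^{-t\operatorname{tr}A}$. By (6), the Jacobian of $P_0$ on this shell is $\asymp e^{2t\operatorname{tr}A}$ when $t\ge s_0$. Summing over shells gives
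$$\operatorname{vol}\Omega_t\asymp e^{t\operatorname{tr}A}\qquad(t\ge s_0+1). \tag{7}$$

By the Jordan normal form,
$$\sigma(t):=\min_{|\xi|=1}|e^{tA}\xi|=\|e^{-tA}\|^{-1}\asymp e^{\lambda t}t^{1-m}\qquad(t\ge1). \tag{8}$$

**Lemma 3.** *If $s(x)>s_0+1$, then $\operatorname{dist}_H(o,P_0(x))\asymp\sigma(s(x))$.*

*Proof. Lower bound.* By equivariance and compactness of $S$, we have $|ds(x\xi)|\le C|e^{s(x)A}\xi|$. Thus, on $\{s\ge s_0\}$,
$$\sigma(s(x))\,|ds(x\xi)|\le C|e^{2s(x)A}\xi|\le C'|dP_0(x\xi)|.$$
Let $t=s(x)$. A path from $o$ to $P_0(x)$ crosses $P_0(\{t-1\le s\le t\})$, so its length is at least $c\,\sigma(t)$.

*Upper bound.* We claim there is a neighborhood $O$ of $\mathbf 1$ such that, for each $u\in S$ and each unit $\xi$, one of the two half-lines $\{u\exp(\pm\theta\xi):\theta\ge0\}$ misses $O$. If not, there are sequences with $u_j\in S$, $|\xi_j|=1$ and $\theta_j,\theta_j'\ge0$ such that
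$$u_j\exp(\theta_j\xi_j)\to\mathbf 1,\qquad u_j\exp(-\theta_j'\xi_j)\to\mathbf 1.$$
Then $\exp((\theta_j+\theta_j')\xi_j)\to\mathbf 1$. As $\exp$ is a diffeomorphism, $\theta_j\to0$. Hence $u_j\to\mathbf 1$, which is impossible.

Along a half-line that misses $O$, the function $s$ is bounded above by a uniform constant. Since $\exp$ is proper, $s$ reaches $-1$ at a uniformly bounded value of $\theta$.

Now let $x=\delta_{-t}u$ with $u\in S$. Choose a unit $\xi$ with $|e^{tA}\xi|=\sigma(t)$, with its sign chosen so that the positive half-line misses $O$. Follow $\theta\mapsto\delta_{-t}(u\exp\theta\xi)$ until $s$ first equals $t-1$. On this path $|s-t|$ is bounded, and the left-trivialized velocity is $e^{-tA}\xi$. By (6), its image in $H$ has speed $\asymp|e^{tA}\xi|=\sigma(t)$, so its length is at most $C\sigma(t)$.

Repeat this until the path reaches the compact set $\Omega_{s_0+1}$. By (8), the distance from $P_0(x)$ to $o$ is at most
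$$C+C\sum_{0\le j\le t-s_0}\sigma(t-j)\le C'\sigma(t).\qquad∎$$

### 3.3. Conclusion

Put $t(r)=\lambda^{-1}\log\big(r(\log r)^{m-1}\big)$, so that $\sigma(t(r))\asymp r$. By Lemma 3 and (8), there is $C$ such that, for large $r$,
$$\Omega_{t(r)-C}\subset B_H(o,r)\subset\Omega_{t(r)+C}.$$
The growth formula now follows from (7).

The eigenvalues of $A$ on $\mathfrak n^j/\mathfrak n^{j+1}$ are sums of $j$ eigenvalues on $\mathfrak n/\mathfrak n^2$. Hence $\operatorname{tr}A\ge\lambda k_N$, with equality exactly when all eigenvalues on $\mathfrak n/\mathfrak n^2$ have real part $\lambda$. Eigenvalues on $\mathfrak n^2$ have real part at least $2\lambda$, so $m$ can be computed on $\mathfrak n/\mathfrak n^2$.

Thus the conditions $\operatorname{tr}A/\lambda=k_N$ and $m=1$ hold together exactly in Carnot type. In all other cases $V_H(r)/r^{k_N}\to\infty$, and (3) shows that the two families are not quasi-isometric. This proves Theorem A. ∎

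## 4. Proof of Theorem B

The isometry group of a rank one symmetric space is transitive on unit vectors, and hence on horospheres.

Conversely, suppose that $A$ has real eigenvalues and that all horospheres are isometric. By Theorem A, $M$ has Carnot type. Rescale so that $\lambda=1$. Then $\mathfrak v_1=\ker(A-I)$ is a complement of $[\mathfrak n,\mathfrak n]$, so it generates $\mathfrak n$. This gives a stratification $\mathfrak n=\bigoplus_j\mathfrak v_j$ with $A=j$ on $\mathfrak v_j$.

If $N$ is abelian, (1) is the real hyperbolic metric. So assume that $N$ is nonabelian; in particular $\dim N\ge3$.

**Step 1: a conformal inversion.** Let $\rho_t$ be the left-invariant Riemannian distance on $N$ given by the norm $e^{-t}|e^{tA}\xi|$. Equivalently, $\rho_t(x,x')=e^{-t}\rho_0(\delta_tx,\delta_tx')$. By Pansu [P], as $t\to\infty$ these distances converge locally uniformly to the Carnot–Carathéodory distance $\rho$ defined by the Euclidean norm
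$$|U|_1=\min\{|U+Z|:Z\in[\mathfrak n,\mathfrak n]\}\qquad(U\in\mathfrak v_1).$$

Choose an isometry $\iota:H\to(N,\rho_0)$ with $\iota(o)=\mathbf 1$, and set $f_t=\delta_{-t}\circ\iota\circ P_0\circ\delta_{-t}$ on $N\setminus\{\mathbf 1\}$. By (4),
$$\rho_t(f_tx,f_tx')=e^{-t}\operatorname{dist}_{\{b=t\}}(P_tx,P_tx').$$

Fix $x_0\ne\mathbf 1$ and $0<\epsilon<1$. By Lemma 2, on some neighborhood of $x_0$ and for all large $t$, the norm $e^{-t}|dP_t(x\xi)|$ is within a factor $1+\epsilon$ of $e^{-t}|e^{(t-\psi(x_0))A}\xi|$. Since $\rho_t\to\rho$, there is a smaller neighborhood, independent of large $t$, such that shortest paths between its points stay in the first neighborhood, for either metric. For $x,x'$ in the smaller neighborhood, $\rho_t(f_tx,f_tx')$ is therefore within a factor $1+\epsilon$ of
$$e^{-\psi(x_0)}\rho_{t-\psi(x_0)}(x,x').$$
Also, Lemma 3 gives $\rho_t(\mathbf 1,f_tx)\asymp e^{s(x)}$ once $s(x)+t>s_0+1$.

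By Arzelà–Ascoli, a sequence $f_{t_j}$ with $t_j\to\infty$ converges locally uniformly to a map $f:N\setminus\{\mathbf 1\}\to N$ satisfying
$$\lim_{x,x'\to x_0}\frac{\rho(fx,fx')}{\rho(x,x')}=e^{-\psi(x_0)},\qquad\rho(\mathbf 1,fx)\asymp e^{s(x)}. \tag{9}$$
By invariance of domain, $f$ is locally a 1-quasiconformal homeomorphism. Such maps are smooth and conformal [CC]. By (9), $f$ exchanges $\mathbf 1$ and $\infty$, so it is not affine.

**Step 2: the function $\psi$.** Cowling and Ottazzi [CO, Theorems 3.2 and 4.1] prove the following. If a Carnot group of dimension at least 3 has a non-affine conformal map on a connected open set, then its conformal vector fields form a simple Lie algebra of real rank one. The group is the corresponding Iwasawa group, and the map is the boundary map of an isometry of the corresponding symmetric space.

Thus $\mathfrak n=\mathfrak v_1\oplus\mathfrak v_2$. The isometric derivations act irreducibly on $\mathfrak v_1$, so $|\cdot|_1$ is a multiple of the standard norm, and a dilation absorbs the multiple. Hence there is a Euclidean norm $|\cdot|_*$ on $\mathfrak n$ for which (1) is symmetric, the two layers are orthogonal, and $|\cdot|_*=|\cdot|_1$ on $\mathfrak v_1$.

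Since $f$ exchanges $\mathbf 1$ and $\infty$, it is the standard inversion followed by a conformal automorphism. In our normalization, where the symmetric metric has curvature in $[-4,-1]$, the standard inversion has conformal factor $(|U|_*^4+4|Z|_*^2)^{-1/2}$ at $\exp(U+Z)$; see [CDKR]. By (9), there is $C_0>0$ with
$$e^{2\psi(\exp(U+Z))}=C_0\big(|U|_1^4+4|Z|_*^2\big)\qquad(U\in\mathfrak v_1,\ Z\in\mathfrak v_2). \tag{10}$$

**Step 3: recovering the metric.** Let $y(t)$ be the height along a unit speed geodesic from $\mathbf 1$ to $x$. By (5), and because $\operatorname{dist}(P_{-t}x,(\mathbf 1,-t))\to0$,
$$\psi(x)=\lim_{t\to\infty}\big(y(t)+y(-t)+2t\big). \tag{11}$$
The limit does not depend on the choice of time origin.

Let $L:\mathfrak v_1\to\mathfrak v_2$ be the orthogonal projection for the given norm, so that $|U+Z|^2=|U|_1^2+|Z+LU|^2$. The map $(\exp(U+Z),y)\mapsto(U,y)$ is a Riemannian submersion onto real hyperbolic space with metric $dy^2+e^{-2y}|dU|_1^2$.

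Fix $U\ne0$ and project the geodesic from $\mathbf 1$ to $\exp U$. The hyperbolic distance between the projected points at times $\pm t$ is
$$2\log|U|_1-y(t)-y(-t)+o(1),$$
and it is at most $2t$. So $\psi(\exp U)\ge2\log|U|_1$, and (10) gives $C_0\ge1$.

Next consider the hyperbolic geodesic from $0$ to $U$. It consists of the points $(uU,y)$ with $e^y=|U|_1\sqrt{u(1-u)}$ and $0<u<1$. Its horizontal lift $(\exp(uU+Z(u)),y)$, with $Z(0)=0$, satisfies $Z'(u)=-e^yLU$. This lift is a geodesic of $M$ from $\mathbf 1$ to
$$x=\exp\big(U-\tfrac\pi8|U|_1\,LU\big).$$
It has the same height function as its projection, so (11) gives $\psi(x)=2\log|U|_1$. By (10) and $C_0\ge1$, we conclude that $C_0=1$ and $LU=0$.

Thus $\mathfrak v_1\perp\mathfrak v_2$, and the automorphism $U+Z\mapsto-U+Z$ induces an isometry of $M$. Its fixed set is totally geodesic, with metric $dy^2+e^{-4y}|dZ|^2$. This is one quarter of the standard hyperbolic metric in the coordinates $(2Z,2y)$. So (11) gives $\psi(\exp Z)=\log(2|Z|)$, and (10) gives $|Z|=|Z|_*$.

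The given norm therefore equals $|\cdot|_*$, and $M$ is symmetric. ∎

## 5. Proof of Theorem C

We stretch a hyperbolic manifold along a totally geodesic hypersurface with a very wide collar. Warping the metric in a wide tube is an idea of Gromov and Thurston [GT]. A horosphere centered on the boundary of a lift of the hypersurface contains an unbounded flat shortcut, which makes its balls large. The main work is to show that typical horospheres gain very little from their bounded shortcuts.

Choose $\beta<1<\kappa\le1+\varepsilon$, so close to 1 that
$$d/\beta\le d+\varepsilon,\qquad d\beta/\kappa\ge d-\varepsilon. \tag{12}$$
We will then choose large constants $w$, $\ell$ and $R$, in that order.

### 5.1. The manifold

We recall a standard arithmetic construction (compare [Mi], [GT]). Let $n=d+1$. Realize hyperbolic space $(\mathbb H^n,g_0)$ using the form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$, and write $\operatorname{dist}_0$ for its distance.

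Let $\Gamma$ be the group of matrices over $\mathbb Z[\sqrt2]$ in the identity component of the orthogonal group that are congruent to the identity modulo an integer $p\ge3$. It is a torsion-free cocompact lattice. The stabilizer of $e_n$ is the analogous lattice in one dimension less, so it acts cocompactly on the hyperplane $\Pi=e_n^\perp$. Call the $\Gamma$-translates of $\Pi$ *walls*.

Suppose $\gamma\in\Gamma$ and $\gamma e_n\ne e_n$, and put $c=\langle\gamma e_n,e_n\rangle\in1+p\mathbb Z[\sqrt2]$. The Galois conjugate form is definite, so the conjugate $c'$ lies in $[-1,1)$. Since $|(c-1)(c'-1)|\ge p^2$, we get
$$\cosh\operatorname{dist}_0(\Pi,\gamma\Pi)=|c|\ge p^2/2-1.$$
For any given $R$, we can therefore arrange that distinct walls are at distance at least $R$.

In Fermi coordinates about a wall, $g_0=du^2+\cosh^2u\;g_{\mathbb H^d}$. Fix a smooth even function $\chi:\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. For $R>2w$, replace $g_0$ on the $w$-neighborhood of every wall by
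$$g=du^2+f(u)^2g_{\mathbb H^d},\qquad f(u)=a^{-\chi(u/w)}\cosh u.$$
This defines a smooth $\Gamma$-invariant metric with $g_0\le g\le a^{-2}g_0$. Put $X=(\mathbb H^n,g)$. Each wall is totally geodesic in $X$, hence convex, and has constant curvature $-a^2$.

The sectional curvatures of the warped metric lie between $-f''/f$ and $-(1+f'^2)/f^2$. For $|u|\le w/2$ these equal $-1$ and $-(a^2+\sinh^2u)/\cosh^2u$. For $|u|\ge w/2$ both tend uniformly to $-1$ as $w\to\infty$. Fix $w$ so that the curvature lies in $[-\kappa^2,-a^2]$.

Next fix $\ell\ge2w+6$ so large that
$$\nu:=\lfloor e^\ell/16\rfloor-2\ge e^{\beta\ell}.$$

By the Morse lemma, $\partial X=\partial\mathbb H^n$. Moreover, a $g$-geodesic and a $g_0$-geodesic with the same ideal endpoints are within Hausdorff $g$-distance $D$, where $D$ depends only on $a$.

Let $h$ be the volume entropy of $g$. Since $g\ge g_0$, counting orbit points gives $h\le d$. The Besson–Courtois–Gallot inequality [BCG] states that, on the closed manifold,
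$$h^n\operatorname{vol}(g)\ge d^n\operatorname{vol}(g_0).$$
The modified region has a fraction at most $\int_0^w\cosh^du\,du\big/\int_0^{R/2}\cosh^du\,du$ of the $g_0$-volume. Hence $\operatorname{vol}(g)/\operatorname{vol}(g_0)\to1$ as $R\to\infty$. Fix $R>4\ell+2D+2$ so large that
$$d\beta\le h\le d. \tag{13}$$

We use the Margulis measures $\mu_H$ on the horospheres of $X$ [Ma]. They satisfy
$$\mu_{\Phi_tH}(\Phi_tE)=e^{ht}\mu_H(E).$$
For each fixed $r$, the measures of intrinsic $r$-balls lie between two positive constants. By Lemma 1, Riemannian volume has this second property too. Taking a maximal 1-separated subset of $B_H(o,r)$ gives
$$V_H(r)\le C\mu_H(B_H(o,r+1)),\qquad\mu_H(B_H(o,r))\le CV_H(r+1).$$
So $\underline k$ and $\overline k$ can be computed using $\mu_H$.

### 5.2. Lower bounds

Let $H$ be any horosphere and $o\in H$. For $r>1$, define $t$ by $r=e^{\kappa t}$ and put $H'=\Phi_{-t}H$. By (2), for each $q\in H'$,
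$$\Phi_tB_{H'}(q,1)\subset B_H(\Phi_tq,r),\qquad\mu_H\big(\Phi_tB_{H'}(q,1)\big)\ge c\,r^{h/\kappa}. \tag{14}$$
By (12) and (13), every horosphere satisfies $\underline k\ge h/\kappa\ge d-\varepsilon$.

Now suppose that $H$ is centered on $\partial\Pi$, and take $o\in H\cap\Pi$. The sets $H'\cap\Pi$ and $H\cap\Pi$ are horospheres of $\Pi$. They are Euclidean spaces of dimension $d-1$, and $\Phi_t$ is a homothety of ratio $e^{at}$ between them.

In $H'\cap\Pi$, the ball of radius $re^{-at}$ about $\Phi_{-t}o$ contains at least $c(re^{-at})^{d-1}$ points at mutual Euclidean distance at least $\frac2a\sinh a$. These points are at mutual distance at least 2 in $\Pi$, and hence in $X$. So their open unit balls in $H'$ are disjoint.

By (14), the images of these balls under $\Phi_t$ lie in $B_H(o,2r)$. Therefore
$$\mu_H(B_H(o,2r))\ge c\,r^{h/\kappa+(d-1)(1-a/\kappa)}\ge c\,r^{k_1-\varepsilon}.$$
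Since $\Gamma\,\partial\Pi$ is dense in $\partial X$, this proves part 2.

### 5.3. Every continuum contains many points that avoid the walls

Use an upper half-space model $\{(x,\rho):x\in\mathbb R^d,\ \rho>0\}$ for $g_0$. Call a point *good* if its $g_0$-distance from every wall is at least $\ell$. The next lemma is a Cantor construction of the kind used for badly approximable numbers, carried out inside an arbitrary continuum.

**Lemma 4.** *Let $(0,\rho)$ be good. Let $K\subset\mathbb R^d$ be compact and connected, with $0\in K$ and $\operatorname{diam}K\ge\rho$. For every $t\ge0$ there is a set $E\subset K\cap\overline B(0,\rho)$ of at least $e^{\beta(t-\ell)}$ points such that:*

- *for $\eta\in E$, the ray $c_\eta(s)=(\eta,\rho e^{-s})$, $s\ge0$, is a unit speed $g$-geodesic;*
- *the points $c_\eta(t)$, $\eta\in E$, are at mutual $g$-distance at least 1.*

*Proof.* Put $\theta=e^{-\ell}$ and $\rho_j=\rho\theta^j$.

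*Claim.* Suppose $x\in K$ and $(x,\rho_j)$ is good. Then there are $\nu$ points $x'\in K\cap\overline B(x,\rho_j/2)$, at mutual distance at least $4\rho_{j+1}$, such that each $(x',\rho_{j+1})$ is good.

To prove this, translate and rescale so that $(x,\rho_j)=z=(0,1)$. By connectedness, $K$ contains points $x_i$ with $|x_i|=4i\theta$, for $1\le i\le1/(8\theta)$. The points $z_i=(x_i,\theta)$ are within $g_0$-distance $\ell+\frac12$ of $z$. Since $R>4\ell+2$, at most one wall $W$ comes within distance $\ell$ of the set $\{z_i\}$.

Suppose that $z_i$ and $z_k$ both fail to be good and that $\Delta=|x_i-x_k|\ge\frac14$. Their hyperbolic midpoint is
$$z'=\Big(\frac{x_i+x_k}2,\ \varrho\Big),\qquad\varrho=\sqrt{\Delta^2/4+\theta^2}\in[\tfrac18,1],$$
and $\cosh\operatorname{dist}_0(z',z_i)=\varrho/\theta$.

Let $F$ be the hyperbolic sine of the signed distance to $W$. It is linear in the hyperboloid model, so $F''=F$ along unit speed geodesics. Therefore
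$$|F(z')|=\frac{|F(z_i)+F(z_k)|}{2\varrho/\theta}\le8\theta\sinh\ell\le4.$$
It follows that
$$\operatorname{dist}_0(z,W)\le\tfrac12+\log8+\operatorname{arsinh}4<5<\ell,$$
which contradicts the goodness of $z$.

So the indices for which $z_i$ is not good lie in an interval of length less than $1/(16\theta)$. At least $1/(16\theta)-2\ge\nu$ indices remain. This proves the claim.

Starting at $0$ and iterating the claim gives a rooted tree in which every vertex has $\nu$ children. Each infinite branch $(x^{(j)})$ converges to a point $\eta\in K$ with $|\eta-x^{(j)}|\le\rho_j$ for all $j$.

Every point of $c_\eta$ is then within $g_0$-distance $\ell/2+1$ of a good point. Its distance from the walls is at least $\ell/2-1>w$. So $g=g_0$ near $c_\eta$, and $c_\eta$ is a $g$-geodesic.

Put $j=\lfloor t/\ell\rfloor$. Choose one infinite branch through each vertex of generation $j$, and let $E$ be the set of limits. If two chosen branches first differ at generation $i\le j$, their limits are at distance at least
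$$4\rho_i-2\rho_i\ge2\rho e^{-t}.$$
Hence $\#E=\nu^j\ge e^{\beta(t-\ell)}$. The points $c_\eta(t)$ have mutual $g_0$-distance at least $2\operatorname{arsinh}1>1$, and $g\ge g_0$. ∎

### 5.4. The upper bound for typical horospheres

Let $\mathcal O$ be the set of points at $g_0$-distance more than $\ell+D$ from the union of the walls. It is open and $\Gamma$-invariant. It is nonempty because $R>2(\ell+D)$.

Let $v\in T^1X$, and let $\gamma$ be its $g$-geodesic. Choose half-space coordinates with $\gamma(+\infty)=\infty$ and $\gamma(-\infty)=0$. Let $b$ be the $g$-Busemann function centered at $\infty$ with $b(\gamma(t))=-t$. Then $H=H(v)=\{b=0\}$ has base point $o=P_0(0)$. The constants below do not depend on $t$.

Suppose that $t\ge0$ and $\gamma(t)\in\mathcal O$. Choose $\rho$ with $\operatorname{dist}(\gamma(t),(0,\rho))\le D$. Then $(0,\rho)$ is good.

For $|\eta|\le\rho$, the point $(\eta,\rho)$ is within $D+1/a$ of $\gamma(t)$. It is also within $D$ of some $P_s(\eta)$. Since $b$ is 1-Lipschitz, $|s+t|\le2D+1/a$. With $D'=4D+2/a$, we obtain
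$$\operatorname{dist}(P_{-t}\eta,\gamma(t))\le D',\qquad\operatorname{dist}(P_{-t}\eta,(\eta,\rho))\le D'\qquad(|\eta|\le\rho). \tag{15}$$

Put $\Lambda_t=P_0(\overline B(0,\rho))$. By (15) and Lemma 1, $\Phi_{-t}\Lambda_t$ lies in an intrinsic ball of bounded radius. So
$$\mu_H(\Lambda_t)\le Ce^{ht}.$$

Consider a path in $H$, of length $L$, from $o$ to a point outside $\Lambda_t$. Its preimage $K$ under $P_0$ satisfies the hypotheses of Lemma 4. Let $E$ be the resulting set. For $\eta\in E$, the $g$-geodesics $s\mapsto P_{s-t}(\eta)$ and $c_\eta$ have the same forward endpoint. By (15),
$$\operatorname{dist}(P_0\eta,c_\eta(t))\le D'.$$

The points $P_0\eta$ lie on the path. Hence the 1-separated points $c_\eta(t)$ are covered by at most $L+1$ balls of $X$ of radius $D'+1$. By volume comparison, each such ball contains boundedly many of them. Therefore $L+1\ge ce^{\beta t}$.

We have shown that the open ball of radius $ce^{\beta t}-1$ about $o$ lies in $\Lambda_t$. Thus
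$$\mu_H\big(B_H(o,ce^{\beta t}-1)\big)\le Ce^{ht}\qquad\text{whenever }t\ge0\text{ and }\gamma(t)\in\mathcal O. \tag{16}$$

Fix an ergodic invariant probability measure of full support. By Birkhoff's theorem, for almost every $v$ the set $\{t\ge0:\gamma(t)\in\mathcal O\}$ has a positive asymptotic density. It therefore meets $[T,(1+o(1))T]$ as $T\to\infty$. By (16), (13) and (12),
$$\overline k(v)\le h/\beta\le d+\varepsilon.$$
Together with §5.2, this proves part 1.

### 5.5. Generic horospheres

By part 1 for the Liouville measure, and by part 2, the sets
$$\mathcal A=\{v:\overline k(v)\le d+\varepsilon\},\qquad\mathcal B=\{v:\underline k(v)\ge k_1-\varepsilon\}$$
are dense in $T^1X$.

The horospheres $H(v)$ vary continuously with $v$ in the $C^1$ topology on compact sets. So for fixed $v$ and $r$, every $v'$ sufficiently close to $v$ satisfies
$$\tfrac12V_v(r/2)\le V_{v'}(r)\le2V_v(2r). \tag{17}$$

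For an integer $j\ge1$, consider the sets
$$\{v:V_v(r)<r^{d+\varepsilon+1/j}\text{ for some }r>j\},$$
$$\{v:V_v(r)>r^{k_1-\varepsilon-1/j}\text{ for some }r>j\}.$$
By (17), their interiors contain $\mathcal A$ and $\mathcal B$ respectively. The intersection of all these interiors is a dense $G_\delta$ set. This proves part 3.

Likewise, since $d+\varepsilon<k_1-\varepsilon$, the interior of
$$\{(v,v'):V_{v'}(r)>jV_v(jr)\text{ for some }r>j\}$$
contains $\mathcal A\times\mathcal B$. By (3), a pair lying in all these sets gives non-quasi-isometric horospheres. So the relation "$H(v)$ is quasi-isometric to $H(v')$" is meagre in $T^1X\times T^1X$.

Mycielski's theorem [My] states that, for any meagre binary relation on a nonempty perfect Polish space, there is a Cantor set in which no two distinct points are related. This proves part 4 and completes the proof of Theorem C. ∎
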